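# Driven Lorentz model at strong force to all orders in the obstacle density

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a tracer pulled by a force $F$ through a square lattice with immobile obstacles of density $n$, in discrete time $N$. The moments of its displacement are known to first order in $n$, an approximation that breaks down at large $F$. We solve the strong-force limit to all orders in the density. For $F\to\infty$ with $u=ne^{F/2}$ fixed, the terminal velocity tends to $1/[1+u/2+\Phi(u)]$ for $u<1/3$ and to zero otherwise. Here $\Phi(u)=2u^3+12u^5+100u^7+\dots$ is an algebraic function that we find in closed form. For fixed $s=ne^{F}<1/3$, the diffusion coefficient tends to $s/4+\Phi(s)$. The velocity relaxes through an infinite sequence of plateaus, and the $N^3$ growth of the variance recurs at each of them. At small fixed density, for forces asymptotically between $\ln(1/3n)$ and $2\ln(1/3n)$, the relaxation is algebraic and normal diffusion is never recovered. The derivation uses no decoupling or independent-trap approximation.

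## I. Introduction

The lattice Lorentz gas, a random walk among frozen hard obstacles, is a basic model of transport in crowded media. Its equilibrium dynamics at low density was obtained by Nieuwenhuizen, van Velthoven and Ernst [1]. Leitmann and Franosch calculated the velocity [2] and the variance [3] of a driven tracer to first order in the density $n$, and the calculation has been extended to confined geometries [4]. Fribergh proved a first-order expansion of the speed for bond disorder [5].

Shafir, Squarcini, Burov and Franosch [6] solved the discrete-time model to the same order. They found an exponential approach to the terminal velocity, and a variance that grows as $N^3$ at strong force before becoming diffusive. They also observed that the range of densities in which the theory holds shrinks as the force grows. A mean-free-time argument of Bénichou *et al.* [7] goes beyond first order, but accounts only for trapping at single obstacles.

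A second line of work concerns dead ends formed by many obstacles. Barma and Dhar [8] argued that these make the velocity vanish above a critical force. Dhar and Stauffer [9] argued that it vanishes linearly, and log-periodic transients were reported in Ref. [10]. For bond percolation, the existence of both phases was proved in Refs. [11,12]. Fribergh and Hammond [13] proved that the transition is sharp, with Gaussian fluctuations below half the critical force. In two dimensions they expressed the critical force through a subcritical correlation length, by viewing a trap as a pair of disjoint walls. These works do not give the values of the velocity or the diffusion coefficient.

Here we calculate both quantities at strong force. A dead end of depth $\ell$ needs at least $2\ell+1$ obstacles and holds the tracer for about $e^{(2\ell+1)F/2}$ steps. Dead ends of all depths therefore contribute at the same order when $ne^{F/2}$ is fixed. We identify the configurations that survive in this limit, sum them exactly, and bound the rest. The main results are Eq. (17) for the terminal velocity, Eqs. (20) and (21) for the time dependence, and Eq. (24) for the diffusion coefficient. Equation (25) describes the regime of permanent superdiffusion.

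The tools are regeneration times [14,11,12] and electrical networks [15]. The notion of depth and the two-wall picture come from Ref. [13], and the two threshold forces found below are the counterparts of those in that work. The scaling functions, and the estimates uniform in the force that justify them, are new to our knowledge.

## II. The model and solution technique

Each site $\mathbf r=(x,y)$ of $\mathbb Z^2$ other than the origin carries an obstacle independently with probability $n>0$. The tracer starts at the origin. At each step it attempts a nearest-neighbor jump with the probabilities of Ref. [6],

$$
W(\pm\mathbf e_x)=\Gamma\epsilon^{\mp1},\qquad W(\pm\mathbf e_y)=\Gamma,\qquad \epsilon=e^{-F/2},\qquad \Gamma=\frac{\epsilon}{(1+\epsilon)^2}. \tag{1}
$$

An attempt onto an obstacle is rejected and counts as a step. The force points to the right, and we put $\eta=\max(n,\epsilon)$.

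We write $\mathbb P$ and $\mathbb E$ for the probability and the average over obstacles and attempts, and $\mathbb E[X;\mathcal A]$ for the average of $X$ times the indicator of $\mathcal A$. Let $\mathcal I$ be the event that the origin lies in an infinite cluster of free sites. The brackets $\langle\cdot\rangle$ and the variance are conditioned on $\mathcal I$. This removes the caged tracers, which require at least four obstacles and do not affect the first-order theory. We seek

$$
v_\infty=\lim_{N\to\infty}\frac{\langle x(N)\rangle}{N},\qquad D_\infty=\lim_{N\to\infty}\frac{\mathrm{Var}[x(N)]}{2N}.
$$

These limits are taken first, at fixed $n$ and $F$.

Call a step a *regeneration* if it is the first attempt to enter some column $x\ge1$, it succeeds, and no left jump from that column is ever attempted. Let $\tau$ be the first regeneration time and $\Delta=x(\tau)$. Let $\mathcal D$ be the event that no left jump from column $0$ is ever attempted, and let $\mathbb P_*$ and $\mathbb E_*$ denote conditioning on $\mathcal D$.

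The regeneration times $T_0=\tau<T_1<\dots$ cut the trajectory into blocks of durations $\tau_i$ and lengths $\Delta_i$, with $(\tau_0,\Delta_0)=(\tau,\Delta)$. For small $\eta$, the blocks are independent given $\mathcal I$, and those with $i\ge1$ have the law of $(\tau,\Delta)$ under $\mathbb P_*$ (Appendix B). The law of large numbers then gives

$$
v_\infty=\frac{\mathbb E_*\Delta}{\mathbb E_*\tau}, \tag{2}
$$

which is zero if $\mathbb E_*\tau=\infty$.

To reduce a block to a finite problem we use the boxes

$$
B_M=\{|x|\le M,\ |y|\le H_M\},\qquad H_M=\lceil M^2e^{16\eta M}\rceil,\qquad M=1,2,\dots
$$

Their volume obeys $|B_M|\le15M^3e^{16\eta M}$. Let $\zeta_M$ be the time of the first attempt to leave $B_M$. For $0<\delta\le1$ define

$$
\gamma_\pm=\frac2F\left[\ln\frac1{3n}\pm\delta\right].
$$

We prove in the Appendices that there is an $\eta_0(\delta)>0$ such that the following three estimates hold for $\eta\le\eta_0(\delta)$.

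First, blocks are small. For all $M\ge1$,

$$
\mathbb P(\mathcal D)\ge1-4\eta^{1/2},\qquad \mathbb P\big(\mathcal I\cap\{\Delta>M\text{ or }\tau>\zeta_M\}\big)\le\eta^{M/6}. \tag{3}
$$

In particular, $\Delta$ has an exponential tail, and $\mathbb E_*(\Delta-1)^2\to0$ as $\eta\to0$.

Second, if $1\le k\le2$ and $k\le\gamma_-$, then

$$
\mathbb E[\tau^k;\mathcal I]\le C,\qquad \mathbb E[\tau^k;\mathcal I,\tau>\zeta_M]\le Ce^{-cM}. \tag{4}
$$

The constants $C,c>0$ depend only on $\delta$. This uniformity allows us to sum the density expansion term by term.

Third, for all $N\ge1$,

$$
\mathbb P_*(\tau>N)\ge c'N^{-\gamma_+}. \tag{5}
$$

Primed constants are positive and may depend on $n$, $F$ and $\delta$. All constants may change from line to line.

## III. The propagator in the presence of traps

Fix a box $B=B_M$, write $\zeta=\zeta_M$, and let $\sigma$ be the set of obstacles in $B$. Let $G(\mathbf r,\mathbf r')$ be the mean time spent at $\mathbf r'$ before $\zeta$, starting from $\mathbf r$.

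The walk is reversible with respect to $\pi(\mathbf r)=\epsilon^{-2x}$. It corresponds to a network in which a bond between free sites has conductance $\Gamma\epsilon^{-(x+x')}$ and the exterior of $B$ is grounded. We use the standard relations [15]

$$
\pi(\mathbf r)G(\mathbf r,\mathbf r')=\pi(\mathbf r')G(\mathbf r',\mathbf r),\qquad G(\mathbf r',\mathbf r)\le G(\mathbf r,\mathbf r)=\pi(\mathbf r)R(\mathbf r). \tag{6}
$$

The effective resistance $R(\mathbf r)$ to the exterior is at most the resistance of any single path.

### A. Depth and minimal traps

Consider a site $\mathbf r=(x,y)$ in the infinite component of $\mathbb Z^2\setminus\sigma$. Its *depth* $\ell(\mathbf r)$ is the least $\ell\ge0$ such that $\mathbf r$ can be joined to infinity, avoiding $\sigma$, within the columns $\ge x-\ell$. We set

$$
J(\sigma)=2\max_{\mathbf r}\ell(\mathbf r)+1\quad(\sigma\neq\emptyset),\qquad J(\emptyset)=0 .
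$$

A self-avoiding path that realizes the depth leaves $B$ within $|B|$ bonds, each of conductance at least $\Gamma\epsilon^{2\ell(\mathbf r)}\pi(\mathbf r)$. Since $\Gamma\ge\epsilon/4$,

$$
G(\mathbf r,\mathbf r)\le4|B|\,\epsilon^{-2\ell(\mathbf r)-1}. \tag{7}
$$

If the right neighbor of $\mathbf r$ is not in $\sigma$ and has depth zero, a path through it gives the better bound $4|B|$. Hence $G(\mathbf r,\mathbf r)\le4|B|\epsilon^{-J}$ in all cases, and the mean exit time from any such site is at most $4|B|^2\epsilon^{-J}$. By the Markov property, the fourth moment of the exit time is at most $4!$ times the fourth power of this bound. Thus, whenever $\sigma$ does not cage the origin,

$$
\mathbb E[\zeta^4\mid\sigma]\le24\,\big(4|B|^2\epsilon^{-J}\big)^4. \tag{8}
$$

We next show that $|\sigma|\ge J(\sigma)$ and determine when equality holds. Suppose that the maximal depth is $\ell\ge1$, and translate a deepest site to column $\ell$. Its component $A$ in $\{x\ge1\}\setminus\sigma$ is finite. It meets column $1$, since it is connected to infinity in the full plane. It does not extend beyond column $\ell$, since $\ell$ is maximal.

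In each of the columns $1,\dots,\ell$ there is an obstacle just above $A$ and another just below it. In addition, every site of $A$ in column $\ell$ has an obstacle to its right. Therefore $|\sigma|\ge2\ell+1$.

If equality holds, column $x$ contains exactly two obstacles, at heights $a_x<b_x$, and $A$ fills the interval between them. Moreover $b_\ell-a_\ell=2$, and the last obstacle is at $(\ell+1,a_\ell+1)$. Consecutive columns satisfy

$$
|a_{x+1}-a_x|\le1,\qquad|b_{x+1}-b_x|\le1,\qquad\min(b_x,b_{x+1})-\max(a_x,a_{x+1})\ge2. \tag{9}
$$

The last condition says that $A$ is connected. Given this, the first two say that no site of $A$ has a free neighbor outside the walls. Conversely, every such configuration has $J=|\sigma|=2\ell+1$.

We call these configurations and their translates *minimal traps* of depth $\ell$. In the coordinates above, the *mouth* is column $0$ and the *bottom* is $\mathbf r^*=(\ell,a_\ell+1)$. A single obstacle is a minimal trap of depth $0$. Its bottom is its left neighbor, and its mouth is the column of that neighbor. Every other nonempty $\sigma$ has $|\sigma|>J(\sigma)$.

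### B. The time spent in a minimal trap

Let $\eta\to0$ at fixed $M$, so that eventually $H_M=M^2+1$. Condition on $\sigma$ being a given minimal trap of depth $\ell$, with mouth in column $x_0$. We claim the convergence in law

$$
\epsilon^{2\ell+1}\,\tau\,\mathbf 1\{\mathcal D,\tau\le\zeta\}\ \longrightarrow\ 
\begin{cases}\text{an exponential variable of rate }\kappa_\ell,&\text{with probability }h_\sigma,\\0,&\text{otherwise,}\end{cases} \tag{10}
$$

where $\kappa_0=2$ and $\kappa_\ell=1$ for $\ell\ge1$. The capture probability $h_\sigma$ vanishes except in the following cases, all with $x_0=0$:

- $h_\sigma=1$ if $\sigma=\{(1,0)\}$;
- $h_\sigma=1$ if $\ell\ge1$ and $a_1<0<b_1$;
- $h_\sigma=1/2$ if $\ell\ge1$ and either $a_1=0$ or $b_1=0$.

By Eq. (7) and the remark after it, the mean time spent away from $\mathbf r^*$ before $\zeta$ is $O(\epsilon^{-2\ell})$. Only visits to $\mathbf r^*$ can therefore contribute to Eq. (10). If $x_0<0$, such visits are incompatible with $\mathcal D$, because the tracer must leave the trap through its mouth.

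Now let $x_0\ge0$. The following events have probability tending to one.

1. No left jump is attempted from a column $x\le x_0$ up to time $\zeta$. These sites have depth zero, so the mean number of such attempts is $O(\epsilon^2\epsilon^{-1})$.
2. The box is left on the right. A sideways exit requires visiting more than $|\sigma|$ rows. One of them is empty, and from there the tracer runs straight to the right side with probability $1-O(\epsilon)$.
3. The time $\zeta$ is a regeneration. Given an exit on the right, this has probability $(1-n)\mathbb P(\mathcal D)$.

Together they imply $\mathcal D$ and $\tau\le\zeta$. If $x_0\ge1$ and the first step is to the right, they also imply $\tau=1$, which proves Eq. (10) in that case.

If $x_0=0$, all visits to $\mathbf r^*$ precede $\tau$, since column $0$ is not visited after $\tau$. Given that $\mathbf r^*$ is reached, the number of visits before $\zeta$ is geometric with mean $G(\mathbf r^*,\mathbf r^*)$. It remains to find this mean and the probability $h(\mathbf r)$ of reaching $\mathbf r^*$ before $\zeta$.

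The function $h$ is the voltage that minimizes the dissipated power subject to $h(\mathbf r^*)=1$ and $h=0$ outside $B$. The minimum is $1/R(\mathbf r^*)$. In units of $\Gamma$, conductances with $x+x'>0$ diverge, those within column $0$ equal one, and the others vanish.

For $\ell\ge1$, let $h_0=1$ on $A$ and on the sites $(0,y)$ with $a_1<y<b_1$. Let $h_0=1/2$ at the corners $(0,a_1)$ and $(0,b_1)$, and $h_0=0$ elsewhere. This trial voltage dissipates $1+o(1)$, so the true voltage drop across every diverging conductance tends to zero. It follows that $h\to h_0$ at all sites with $x\ge0$ except possibly the corners. Each corner is joined by unit conductances to one site at limiting voltage $1$ and one at limiting voltage $0$, so its voltage tends to $1/2$. The power thus tends to $1$.

For $\ell=0$, the same argument with $h_0$ the indicator of $\mathbf r^*$ gives power $2$. In both cases

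$$
h(\mathbf 0)\to h_\sigma,\qquad G(\mathbf r^*,\mathbf r^*)\sim\frac{\epsilon^{-2\ell-1}}{\kappa_\ell},
$$

which proves Eq. (10). By Eq. (8), the first two moments converge as well.

### C. The sum over minimal traps

Let $c_\ell$ be the sum of $h_\sigma$ over all minimal traps of depth $\ell$, so that $c_0=1$. For $\ell\ge1$, the vertical translates of one shape contribute $b_1-a_1$ in total. We define

$$
\Phi(u)=\sum_{\ell\ge1}c_\ell u^{2\ell+1},\qquad c_\ell=\sum_{\text{shapes of depth }\ell}(b_1-a_1).
$$

Read a shape from the bottom to the mouth and follow the gap $g=b_x-a_x$, which starts at $2$. By Eq. (9), the gap changes by $-2,-1,0,1,2$ in $1,2,3,2,1$ ways, respectively. There are two exceptions: gaps below $2$ are forbidden, and $2\to2$ occurs in only one way.

Let $\phi_g$ be the sum, over sequences starting from gap $g$, of the final gap times a weight $u^2$ per step. Then $\Phi=u^3\phi_2$, and for $g\ge2$

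$$
\phi_g=g+u^2\left(\phi_{g-2}+2\phi_{g-1}+3\phi_g+2\phi_{g+1}+\phi_{g+2}\right). \tag{11}
$$

The exceptions are encoded by the conventions $\phi_1=0$ and $\phi_0=-2\phi_2$.

The transfer matrix is nonnegative and maps the function $g$ to at most $9g$. For $0<u<1/3$, Eq. (11) is therefore a contraction in the norm $\sup_g|\phi_g|/g$, and the series is its only solution of at most linear growth. The decaying homogeneous solutions are the powers of

$$
z_\pm=\frac{1\mp u-\sqrt{1\mp2u-3u^2}}{\pm2u},
$$

which solve $z+1+z^{-1}=\pm1/u$. We set $(1-9u^2)\phi_g=g+w_+z_+^{g-1}+w_-z_-^{g-1}$. The two conventions become

$$
w_++w_-=-1,\qquad 4+\sum_\pm w_\pm\left(2z_\pm+z_\pm^{-1}\right)=0 .
$$

Solving this linear system gives

$$
\boxed{\ \Phi(u)=\frac{u^3}{1-9u^2}\;\frac{2-z_+-z_-}{1-2z_+z_-}=2u^3+12u^5+100u^7+854u^9+\dots\ } \tag{12}
$$

At $u=1/3$ we have $z_+=1$ and $z_-=\sqrt3-2$, and the second fraction equals $(9+\sqrt3)/13$. The series thus has radius of convergence $1/3$ and diverges there.

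## IV. First and second moment of the block duration

Let $k=1$ or $2$, and let $\epsilon\to0$ with $n\epsilon^{-k}\to s<\infty$. At fixed $M$ there are finitely many configurations $\sigma$, each of probability $n^{|\sigma|}[1+o(1)]$. Those that cage the origin are incompatible with $\mathcal D$. By Eq. (8), any other $\sigma$ contributes to $\mathbb E[\tau^k;\mathcal D,\tau\le\zeta_M]$ at most a constant times

$$
n^{|\sigma|}\epsilon^{-kJ}=n^{|\sigma|-J}\,(n\epsilon^{-k})^J. \tag{13}
$$

This tends to zero unless $\sigma$ is empty or a minimal trap.

The empty box contributes $1$, by Eq. (8) and because $\mathbb P(\tau=1)=(1-n)W(\mathbf e_x)\mathbb P(\mathcal D)\to1$. A minimal trap contributes $k!\,h_\sigma\kappa_\ell^{-k}s^{2\ell+1}$ by Eq. (10). Traps with $h_\sigma>0$ lie in $|y|\le2\ell$, so they fit in the box exactly when $\ell<M$. Hence

$$
\mathbb E_*[\tau^k;\tau\le\zeta_M]\to1+k!\left[\frac s{2^k}+\sum_{\ell=1}^{M-1}c_\ell s^{2\ell+1}\right]. \tag{14}
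$$

If $s<1/3$, choose $\delta$ with $3s<e^{-\delta}$. Eventually $k\le\gamma_-$, and Eq. (4) bounds the omitted part uniformly by $Ce^{-cM}$. Letting $M\to\infty$ gives

$$
\mathbb E_*\tau^k\to1+k!\left[\frac s{2^k}+\Phi(s)\right]. \tag{15}
$$

If $s\ge1/3$, Eq. (14) alone shows that $\mathbb E_*\tau^k\to\infty$.

## V. Terminal velocity

Equations (2), (3) and (15) show that $v_\infty\to V(u)$ when $F\to\infty$ and $ne^{F/2}\to u<\infty$, where

$$
V(u)=\begin{cases}\dfrac1{1+u/2+\Phi(u)},&u<1/3,\\[2mm]0,&u\ge1/3.\end{cases} \tag{16}
$$

If instead $ne^{F/2}\to\infty$ with $n\le n_0:=\eta_0(1)$, then eventually $\gamma_+\le1$ for $\delta=1$. Equation (5) then gives $\mathbb E_*\tau=\infty$, so $v_\infty=0$.

Every sequence has a subsequence of one of these two types, and $V$ is continuous. The convergence is therefore uniform in the density:

$$
\boxed{\ \lim_{F\to\infty}\ \sup_{0<n\le n_0}\left|v_\infty(n,F)-V\!\left(ne^{F/2}\right)\right|=0.\ } \tag{17}
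$$

The expansion of $V$ begins with $1-u/2+u^2/4-17u^3/8$. Its first two terms are the strong-force limit of the result of Ref. [6]. For frozen obstacles, the argument of Ref. [7] gives $1/(1+u/2)$, which is correct through second order but remains positive for all $u$. The exact function vanishes at $u=1/3$, where Eq. (12) gives

$$
V(u)\sim9\,(9-\sqrt3)\,(1-3u),\qquad u\uparrow1/3.
$$

In this limit we thus obtain the linear law anticipated in Ref. [9], together with its amplitude.

## VI. Approach to the terminal velocity

Each trap depth $m=0,1,2,\dots$ has its own time scale $1/\theta$, with $\theta=\epsilon^{2m+1}$. We let $F\to\infty$ with $ne^{F/2}\to u$, where now any $0<u<\infty$ is allowed. Define

$$
\mu_{-1}=1,\qquad\mu_m=1+\frac u2+\sum_{\ell=1}^mc_\ell u^{2\ell+1}.
$$

We repeat Sec. IV with $\tau^k$ replaced by $(1-e^{-\lambda\theta\tau})/\theta$, which for $\lambda>0$ is at most $\min(\lambda\tau,1/\theta)$. By Eq. (3), the event $\tau>\zeta_M$ is negligible for fixed $M>6(2m+1)$. Nonminimal configurations are negligible by Eq. (13), and traps deeper than $m$ contribute $O(n^{2m+3}/\theta)\to0$. The empty box and Eq. (10) give

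$$
\frac{1-\mathbb E_*e^{-\lambda\theta\tau}}{\theta}\to\psi(\lambda)=\mu_{m-1}\lambda+c_mu^{2m+1}\frac{\lambda}{\lambda+\kappa_m}. \tag{18}
$$

We may condition on $\mathcal D$, whose probability tends to one. All blocks are then identically distributed, and the Laplace transform of $\theta T_{\lfloor a/\theta\rfloor}$ tends to $e^{-a\psi(\lambda)}$.

This is the transform of the time needed to cover a distance $a$ by the following two-state process $\xi_m(t)$. The process starts in a running state with speed $1/\mu_{m-1}$. It stops at rate $c_mu^{2m+1}/\mu_{m-1}$ and restarts at rate $\kappa_m$.

Let $\nu=\min\{i:T_i>N\}\le N$ be the number of blocks completed by step $N=\lfloor t/\theta\rfloor$. Since $\nu>i$ is equivalent to $T_i\le N$, the variable $\theta\nu$ converges in law to $\xi_m(t)$. Furthermore,

$$
0\le x(N)-\nu\le\sum_{i=0}^N(\Delta_i-1),
$$

and the right side has mean $o(N)$ by Eq. (3). Hence $\theta x(N)\to\xi_m(t)$ in law. All moments converge, because $|\theta x(N)|\le t$.

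The limiting process is running at time $t$ with probability

$$
P_m(t)=\frac{\mu_{m-1}}{\mu_m}+\left(1-\frac{\mu_{m-1}}{\mu_m}\right)\exp\left(-\frac{\kappa_m\mu_m}{\mu_{m-1}}\,t\right). \tag{19}
$$

It is running at both $t_1$ and $t_2>t_1$ with probability $P_m(t_1)P_m(t_2-t_1)$. Therefore

$$
\theta\,\langle x(N)\rangle\to\frac1{\mu_{m-1}}\int_0^tP_m(t_1)\,dt_1, \tag{20}
$$

$$
\theta^2\,\mathrm{Var}[x(N)]\to\frac2{\mu_{m-1}^2}\int_0^tdt_2\int_0^{t_2}dt_1\,P_m(t_1)\left[P_m(t_2-t_1)-P_m(t_2)\right]. \tag{21}
$$

On the scale $N\sim e^{(2m+1)F/2}$, the slope of the mean displacement thus falls from the plateau $1/\mu_{m-1}$ to the plateau $1/\mu_m$. The plateaus decrease to $V(u)$ as $m\to\infty$.

The right side of Eq. (21) behaves as $c_mu^{2m+1}t^3/(3\mu_{m-1}^3)$ for small $t$ and is linear for large $t$. For $m=0$, the cubic term is the law $nN^3/3$ of Refs. [3,6], and Eq. (21) gives its crossover to all orders in $u$. The same crossover recurs for every $m\ge1$.

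## VII. The diffusion coefficient

We now fix $n$ and $F$ with $\eta\le\eta_0(\delta)$ and $\gamma_-\ge1$, and let $N\to\infty$. The variables $Z_i=\Delta_i-v_\infty\tau_i$ have mean zero for $i\ge1$, and

$$
x(N)-v_\infty N=\sum_{i=1}^\nu Z_i+Q,\qquad Q=Z_0+v_\infty(T_\nu-N)-[x(T_\nu)-x(N)]. \tag{22}
$$

The remainder obeys $|Q|\le4\max_{i\le N}\tau_i$. Whenever Eq. (4) applies, the $\tau_i$ have finite $k$th moments, and so $\langle|Q|^k\rangle=o(N)$.

Suppose that $\gamma_-\ge2$. Since $\nu$ is a bounded stopping time, Wald's identities show that the sum in Eq. (22) has mean zero and variance $\langle\nu\rangle\langle Z_1^2\rangle$. With $\langle\nu\rangle\sim N/\mathbb E_*\tau$, we find that $D_\infty$ exists and equals

$$
D_\infty=\frac{\mathbb E_*(\Delta-v_\infty\tau)^2}{2\,\mathbb E_*\tau}. \tag{23}
$$

Now let $F\to\infty$ with $ne^F\to s<1/3$. Then $ne^{F/2}\to0$, so $\mathbb E_*\tau\to1$ and $v_\infty\to1$. Also $\Delta\to1$ in mean square. By Eq. (15) with $k=2$, the numerator of Eq. (23) tends to $s/2+2\Phi(s)$. Hence

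$$
\boxed{\ D_\infty\to\frac s4+\Phi(s),\qquad ne^F\to s<\frac13.\ } \tag{24}
$$

The term $s/4$ agrees with the first-order asymptote $ne^{3F/2}/16$ of Ref. [3], after division by the step rate $\sim e^{F/2}/4$ used there. The higher orders make the limit diverge at $s=1/3$, where the velocity is still asymptotically that of a free tracer.

## VIII. Superdiffusion at large step numbers

Keep $n$ and $F$ fixed with $\eta\le\eta_0(\delta)$, and suppose that $1<\gamma_-<\gamma_+<2$. Then $v_\infty>0$, and we show that for all large $N$

$$
\begin{aligned}
c'N^{3-\gamma_+}&\le\mathrm{Var}[x(N)]\le C'N^{3-\gamma_-},\\
c'N^{2-\gamma_+}&\le\langle x(N)\rangle-v_\infty N\le C'N^{2-\gamma_-}.
\end{aligned} \tag{25}
$$

We have $0\le x(T_\nu)-x(N)\le\tau_0+\max_{1\le i\le N}\Delta_i$, and the $\Delta_i$ have exponential tails. Averaging Eq. (22) therefore gives

$$
\langle x(N)\rangle-v_\infty N=v_\infty\langle T_\nu-N\rangle+O(\ln N). \tag{26}
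$$

For the upper bounds take $k=\gamma_-$. The von Bahr–Esseen inequality [16] states that $\langle|\sum Y_i|^k\rangle\le2\sum\langle|Y_i|^k\rangle$ for martingale differences $Y_i$ and $1\le k\le2$. Applied to Eq. (22), it gives $\langle|x(N)-v_\infty N|^k\rangle\le C'N$. The variance bound follows from $|x(N)-v_\infty N|\le2N$. For the mean, summing over the last regeneration time up to $N$ gives

$$
\langle T_\nu-N\rangle\le\langle\tau_0\rangle+\sum_{j=0}^N\mathbb E_*\max(\tau-j,0)\le C'N^{2-k}.
$$

For the lower bounds consider, for $1\le i\le N/(4\mathbb E_*\tau)$, the events

$$
\{T_{i-1}\le N,\ x(T_{i-1})\le v_\infty N/3\}\cap\{\tau_i>2N,\ \Delta_i\le v_\infty N/6\}.
$$

They are disjoint, since each implies $\nu=i$. The two factors are independent. The first has probability tending to one, uniformly in $i$, by the law of large numbers. The second has probability at least $c'N^{-\gamma_+}$ by Eqs. (3) and (5).

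Thus, with probability at least $c'N^{1-\gamma_+}$, both $x(N)\le v_\infty N/2$ and $T_\nu-N\ge N$ hold. Together with $\langle x(N)\rangle\sim v_\infty N$ and Eq. (26), this proves Eq. (25).

The first line of Eq. (25) shows that normal diffusion is never recovered. The second concerns the instantaneous velocity $v(N)=\langle x(N)-x(N-1)\rangle$. It shows that $v(N)-v_\infty$ is not summable, so the decay cannot be exponential. In this range of forces, both long-time conclusions of the first-order theory fail at finite density.

## IX. Summary and conclusions

We have summed the density expansion of the driven lattice Lorentz gas in the limit of strong force. One algebraic function, Eq. (12), determines the terminal velocity and the diffusion coefficient. Its Taylor coefficients determine the successive stages of the relaxation.

At fixed $n$ and $F$ with $\max(n,e^{-F/2})\le\eta_0(\delta)$, the long-time regimes are as follows.

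| Force | Terminal velocity | Fluctuations |
|---|---|---|
| $F\le\ln\frac1{3n}-\delta$ | positive | diffusive, Eq. (23) |
| $\ln\frac1{3n}+\delta<F<2\ln\frac1{3n}-2\delta$ | positive | superdiffusive, Eq. (25) |
| $F\ge2\ln\frac1{3n}+2\delta$ | zero | not treated |

For $n=10^{-3}$, the asymptotic thresholds evaluate to $F\approx5.8$ and $F\approx11.6$. This does not conflict with the simulations of Refs. [3,6]. The smallest trap beyond a single obstacle is entered only about once in $1/(2n^3)=5\times10^8$ lattice spacings.

Equations (17), (20), (21) and (24) are limit statements. We have not determined their finite-force corrections, and at moderate force the first-order solution remains the appropriate description. Extensions to higher dimensions and to forces off the lattice axes would require a new classification of the minimal traps.

## Appendix A: Probability of a deep trap

We show that for small $n$, in any box $B$ and for every $j$,

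$$
\mathbb P(J=j)\le C|B|^3\rho^{\,j},\qquad\rho=3ne^{\delta/2}, \tag{A1}
$$

where $C$ depends only on $\delta$. The cases $j=0,1$ are immediate.

For $j=2\ell+1\ge3$, take the set $A$ of Sec. III A and a self-avoiding path in $A$ that crosses the strip $1\le x\le\ell$. Since $A$ is finite, no free path within the strip joins this crossing to $y=+\infty$. We use the duality for planar site percolation [17]: either free sites connect the bottom and the top of a region, or obstacles connect its two sides by a chain in which diagonal steps are allowed. There is therefore a self-avoiding chain of obstacles across the strip above the path, and likewise one below it. The two chains are disjoint, and a further obstacle lies in column $\ell+1$.

A chain has three possible steps to the right, two vertical steps and three steps to the left. Summing $n^{\text{number of sites}}$ over chains with a given start and horizontal displacement $\ell-1$ gives at most

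$$
n\rho^{\ell-1}\sum_{i\ge0}\left[n\left(\frac3\rho+2+3\rho\right)\right]^i\le C\rho^\ell,
$$

because the bracket equals $e^{-\delta/2}+O(n)$. The two starting sites and the further obstacle can be chosen in at most $|B|^3$ ways. This proves Eq. (A1).

## Appendix B: Regeneration

### 1. Exit from a box

Throughout this appendix $\eta$ is sufficiently small. Put $q=(1-n)W(\mathbf e_x)\ge e^{-4\eta}$.

When the tracer first attempts to enter a new row, no site of that row has been examined. With conditional probability at least $q^{2M+2}\ge e^{-16\eta M}$, it enters the row and runs straight out of the right side of $B_M$. An exit through the top or the bottom thus has probability at most

$$
2\left(1-e^{-16\eta M}\right)^{H_M}\le2\eta^{M/2}. \tag{B1}
$$

Indeed, the power is at most $e^{-M^2}$ for $M\ge\ln(1/\eta)$, and at most $[16\eta\ln(1/\eta)]^M$ otherwise.

Say that the tracer *retreats* in $B_M$ if, up to time $\zeta_M$, it visits a site $\mathbf r$ and then attempts a left jump from a site $\mathbf r'$ with $x'\le x-(M-1)$. Assume that $\sigma$ does not cage the origin. For given $\sigma$, $\mathbf r$ and $\mathbf r'$, Eqs. (6) and (7) bound the probability of this by

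$$
\epsilon^2G(\mathbf r,\mathbf r')\le\epsilon^{2M}G(\mathbf r,\mathbf r)\le4|B_M|\epsilon^{2M-J}.
$$

We sum over pairs of sites when $J\le M$, and use Eq. (A1) with $\delta=1$ when $J>M$. The probability that the origin is not caged and the tracer retreats is at most

$$
4|B_M|^3\epsilon^M+C|B_M|^3(5n)^M\le(C\eta)^M\le\eta^{M/2}. \tag{B2}
$$

An exit on the left is a retreat. Both (B1) and (B2) remain valid if the obstacles in $x<0$ are deleted, in which case the origin is never caged.

### 2. Proof of Eq. (3)

If $\mathcal D$ fails, let $m\ge0$ be the rightmost column visited or attempted before the first left attempt from column $0$. This event does not involve the obstacles in $x<0$, so we may delete them.

The case $m=0$ has probability at most $1-W(\mathbf e_x)\le2\epsilon$. For $m\ge1$, the tracer has visited column $m-1$, and so it either leaves $B_m$ sideways or retreats in $B_m$. This has probability at most $3\eta^{m/2}$. Summing over $m$ gives the first part of Eq. (3).

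On $\mathcal I$, the tracer reaches every column $M\ge1$ almost surely. The infinite cluster is unique [18], and by ergodicity it extends arbitrarily far to the right. In the half-plane $x\le M$, the bonds leaving the rectangles $[-j,M]\times[-j,j]$ form disjoint cutsets of bounded total conductance. By the Nash-Williams criterion [15], the walk restricted to this half-plane is recurrent, so it hits column $M$.

We now test columns for regeneration, starting with column $1$. The test of column $x$ begins at the first attempt to enter it, and can fail in two ways:

- The target is an obstacle. We then test column $x+1$.
- A left jump from column $x$ is later attempted. We then test the first column not yet attempted at that time.

Each test involves only future attempts and unexamined columns. By the preceding bounds, its conditional probability of failing and advancing the tested column by $i$ is at most $3\eta^{i/4}$. Summing over the compositions of $j$, an initial run of failures has total advance $j$ with probability at most $(4\eta^{1/4})^j$. Hence

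$$
\mathbb P(\mathcal I,\Delta>M)\le\sum_{j\ge M}(4\eta^{1/4})^j\le\eta^{M/5},
$$

where $\Delta=\infty$ if there is no regeneration.

If $\Delta\le M$ and $B_M$ is left on the right, then $\tau\le\zeta_M$. Adding (B1) and (B2) gives the second part of Eq. (3).

### 3. Independence of the blocks

A tracer in a finite cluster returns to the origin infinitely often. Up to null events we therefore have $\mathcal D\subset\mathcal I=\{\tau<\infty\}$.

We follow Ref. [14]. The event that $\tau=t$ and the tracer is then at $\mathbf r$ is the intersection of two events:

1. Step $t$ targets $\mathbf r$ and is the first attempt into its column $x$, and every earlier candidate for regeneration has already failed.
2. The site $\mathbf r$ is free, and the walk continued from it never attempts a left jump from column $x$.

The first depends only on the attempts up to $t$ and on the columns to the left of $x$. The second depends only on the later attempts and the remaining columns, as does the future trajectory when it occurs. The shifted future is therefore independent of the past and has law $\mathbb P_*$. Iteration gives the block structure stated in Sec. II.

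## Appendix C: Uniform bound on the moments

The assumption $1\le k\le\gamma_-$ means that $3n\epsilon^{-k}\le e^{-\delta}$, and it implies $\eta=\epsilon$. Let $S$ be the least $M\ge1$ with $\tau\le\zeta_M$. Equation (3) gives $\mathbb P(\mathcal I,S=M)\le\epsilon^{(M-1)/6}$.

Condition on the obstacles $\sigma$ in $B_M$. The Cauchy–Schwarz inequality and Eq. (8) give

$$
\mathbb E[\tau^k;\mathcal I,S=M\mid\sigma]\le C|B_M|^4\epsilon^{-kJ}\,\mathbb P(\mathcal I,S=M\mid\sigma)^{1/2}.
$$

The average of the last factor, restricted to the event $J=j$, is at most $\mathbb P(J=j)$. By Jensen's inequality it is also at most $\epsilon^{(M-1)/12}$. We use the second bound for $j\le(M-1)/48$. For larger $j$ we use the first bound and Eq. (A1), noting that $\rho\epsilon^{-k}\le e^{-\delta/2}$. This yields

$$
\mathbb E[\tau^k;\mathcal I,S=M]\le C|B_M|^7\left[\epsilon^{(M-1)/24}+e^{-\delta(M-1)/96}\right].
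$$

Since $|B_M|^7\le CM^{21}e^{112\eta M}$, the right side is at most $Ce^{-cM}$ for $\eta\le\eta_0(\delta)$. Summing over the values of $S$ proves Eq. (4).

## Appendix D: Lower bound on the tail of the block duration

Equation (12) implies $\limsup c_\ell^{1/\ell}=9$. Normalize the shapes of depth $\ell$ by $(a_\ell,b_\ell)=(-1,1)$, so that $|a_1|,|b_1|\le\ell$. At least $c_\ell/(2\ell+1)^3$ of them share the same pair $(a_1,b_1)$.

Condition (9) is symmetric under reversal, so any two of these shapes can be joined at that pair. It follows that, for some $p=p(\delta)$, there are at least $(3e^{-\delta/2})^{2p}$ sequences of $p$ steps from $(-1,1)$ to $(-1,1)$ obeying Eq. (9).

Concatenate $j$ such sequences and add the final obstacle. The result is a minimal trap of depth $\ell=pj+1$ that lies in $|y|\le p+1$ and can be entered only from the origin. The probability that the rectangle $[0,\ell+2]\times[-p-2,p+2]$ contains one of these traps and no other obstacle is at least

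$$
(3e^{-\delta/2})^{2\ell-2}\,n^{2\ell+1}(1-n)^{(2p+5)(\ell+3)}.
$$

Let $\mathcal C$ be the effective conductance between the origin and the bottom $\mathbf r^*$. The entrance bond gives $\mathcal C\le1$. A path with at most $2p+2$ vertical bonds per column has resistance bounded by a geometric series, so $\mathcal C\ge c'$ uniformly in $\ell$. Consider the following successive events.

1. The tracer reaches $\mathbf r^*$ before returning to the origin. This has probability $\mathcal C/\pi(\mathbf 0)\ge c'$.
2. Its return to the origin takes more than $\epsilon^{-2\ell}/2$ steps. This has probability at least $1/2$, because each excursion from $\mathbf r^*$ reaches the origin with probability $\mathcal C/\pi(\mathbf r^*)\le\epsilon^{2\ell}$.
3. It then takes $p+2$ steps up and $\ell+3$ steps to the right, the last of which is a regeneration. This has probability at least $c'W(\mathbf e_x)^\ell$.

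Together these events imply $\mathcal D$ and $\tau>\epsilon^{-2\ell}/2$. For $\eta\le\eta_0(\delta)$ we have $(1-n)^{2p+5}W(\mathbf e_x)\ge e^{-\delta}$, and therefore

$$
\mathbb P_*\!\left(\tau>\epsilon^{-2\ell}/2\right)\ge c'\,(3ne^{-\delta})^{2\ell}=c'\,\epsilon^{2\ell\gamma_+}.
$$

Choosing the smallest $\ell=pj+1$ with $\epsilon^{-2\ell}/2\ge N$ proves Eq. (5).

## References

[1] Th. M. Nieuwenhuizen, P. F. J. van Velthoven, and M. H. Ernst, Phys. Rev. Lett. **57**, 2477 (1986).

[2] S. Leitmann and T. Franosch, Phys. Rev. Lett. **111**, 190603 (2013).

[3] S. Leitmann and T. Franosch, Phys. Rev. Lett. **118**, 018001 (2017).

[4] A. Squarcini, A. Tinti, P. Illien, O. Bénichou, and T. Franosch, arXiv:2409.04293.

[5] A. Fribergh, Ann. Probab. **38**, 1717 (2010).

[6] D. Shafir, A. Squarcini, S. Burov, and T. Franosch, *Driven Lorentz model in discrete time*, arXiv:2409.02696.

[7] O. Bénichou, P. Illien, G. Oshanin, A. Sarracino, and R. Voituriez, Phys. Rev. Lett. **113**, 268002 (2014).

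[8] M. Barma and D. Dhar, J. Phys. C **16**, 1451 (1983).

[9] D. Dhar and D. Stauffer, arXiv:cond-mat/9802218.

[10] D. Stauffer and D. Sornette, Physica A **252**, 271 (1998).

[11] N. Berger, N. Gantert, and Y. Peres, Probab. Theory Relat. Fields **126**, 221 (2003).

[12] A.-S. Sznitman, Commun. Math. Phys. **240**, 123 (2003).

[13] A. Fribergh and A. Hammond, Commun. Pure Appl. Math. **67**, 173 (2014); arXiv:1103.1371.

[14] A.-S. Sznitman and M. Zerner, Ann. Probab. **27**, 1851 (1999).

[15] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016), Chap. 2.

[16] B. von Bahr and C.-G. Esseen, Ann. Math. Statist. **36**, 299 (1965).

[17] H. Kesten, *Percolation Theory for Mathematicians* (Birkhäuser, 1982), Chap. 2.

[18] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999).
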